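\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\res}{\mathit{reset}}
\newcommand{\acc}{\mathit{accept}}
\newcommand{\tick}{\mathrm{tick}}
\newcommand{\Reach}{\textup{\textsc{$(2,1)$-PTA-Reachability}}}

\title{A short proof that reachability in two-parametric timed automata
with one parameter is EXPSPACE-complete}
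\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a parametric timed automaton, clocks may be compared with unknown integers,
and one asks whether some choice of these integers makes a final state
reachable. G\"oller and Hilaire proved that this question is
$\EXPSPACE$-complete for two parametric clocks and one parameter. We give
short, elementary proofs of both halves of their theorem.

For the lower bound, we evaluate a quantified Boolean formula depth-first,
keeping the current assignment in the mixed-radix digits of a clock
difference. This needs neither Barrington's Theorem nor a conversion from
Chinese remainder representation to binary.

For the upper bound, we view the difference of the two parametric clocks,
modulo the parameter value $N$, as the head position of a two-way finite
automaton on a word of length $N+1$. One application of the pigeonhole
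principle then bounds the least suitable $N$ doubly exponentially.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
{\bf Background.}
Alur, Henzinger and Vardi~\cite{AHV93} obtained {\em parametric timed automata
(PTA)} from the timed automata of Alur and Dill~\cite{AD94} by allowing guards
to mention parameters. The difficulty of reachability depends on the number of
{\em parametric clocks}, those that are compared with a parameter. Three such
clocks make the problem undecidable~\cite{AHV93}, even if there is a single
parameter~\cite{BBLS15}. With one such clock it is
$\NEXP$-complete~\cite{BO17,BBLS15,BQS19}.

For two parametric clocks and one parameter, Bundala and Ouaknine~\cite{BO17}
established decidability, and G\"oller and Hilaire~\cite{GH} established
$\EXPSPACE$-completeness. The proof in~\cite{GH} is the only one we know of.
Its lower bound follows~\cite{GL13,GHOW10} in relying on two substantial
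results: the serializability of $\PSPACE$~\cite{CF91,HLSVW93}, which rests on
Barrington's Theorem~\cite{Bar89}, and the logarithmic-space conversion from
Chinese remainder representation to binary~\cite{CDL01}. Its upper bound
translates the PTA into a parametric one-counter automaton and then lowers the
parameter value by a long case analysis of the shape of a run.

\medskip

\noindent
{\bf Our contribution.}
We prove the same theorem, for the same model, from textbook facts alone.

For the lower bound we keep two ideas from~\cite{GH}. Pairs of non-parametric
clocks store bits, a technique with roots in~\cite{AD94}, and the difference
of the parametric clocks is a counter that can be incremented and read modulo
small numbers. We then observe that such a counter can run the usual
depth-first evaluation of a quantified Boolean formula directly, if the
variables are weighted by products of primes. Writing to the assignment
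becomes counting up to the next multiple of such a product, and reading a
variable becomes one rounded sum. Letting a counter drive a computation with
little memory is the idea behind the bottleneck machines of Cai and
Furst~\cite{CF91}. The rounded sum is an easy case of the fractional form of
the Chinese Remainder Theorem, long used for comparing numbers given by their
residues~\cite{Vu85,DL91,DMS94}. Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS18}
avoided the same two results for one-counter games; their argument needs a
second player, which is not available here.

For the upper bound we store the non-parametric clocks in the control state,
as in~\cite{AHV93}, and we cut runs at resets and follow the difference of the
two remaining clocks, as in~\cite{HOW16,BO17,GH}. The difference is taken
modulo the parameter value $N$ and becomes the head position of a two-way
finite automaton. The key step is to write in cell $d$ of its input what the
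control can do in $d$ and in $N-d$ time units. Every reset can then be
simulated, and deleting a factor between two equal letters produces the input
word of a smaller parameter value. Shepherdson's crossing
tables~\cite{She59} finish the proof. The closest precedent is due to Bollig,
Quaas and Sangnier~\cite{BQS19}, who run alternating two-way automata on
encodings of parameter values and thereby treat one parametric clock.

\medskip

\noindent
{\bf Overview of this paper.}
Section~\ref{sec prelim} fixes the model and states the theorem.
Section~\ref{sec lower} proves hardness. Section~\ref{sec twoway} translates
PTA into two-way automata, and Section~\ref{sec upper} deduces membership in
$\EXPSPACE$.

\section{Preliminaries}\label{sec prelim}

We write $\N=\{0,1,\ldots\}$, and $[a,b]$ for the set of integers from $a$ to
$b$. Binary relations are composed from left to right, and $E^0$ is the
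identity relation.

A {\em PTA with one parameter} $p$ is a tuple $\A=(Q,\Omega,R,q_{init},F)$,
where $Q$, $\Omega$ and $R$ are finite sets of {\em control states},
{\em clocks} and {\em rules}, $q_{init}\in Q$, and $F\subseteq Q$. A rule
$(q,g,U,q')$ consists of states $q,q'\in Q$, a set $U\subseteq\Omega$ of
clocks to be reset, and a {\em guard} $g$ of the form $\omega\bowtie e$ with
$\omega\in\Omega$, $e\in\N\cup\{p\}$ and
${\bowtie}\in\{<,\leq,=,\geq,>\}$. Constants are written in binary, and $|\A|$
is the length of the description of $\A$. A clock is {\em parametric} if some
guard compares it with $p$. A {\em $(2,1)$-PTA} has two parametric clocks,
always called $x$ and $y$, and any number of other clocks.

As in~\cite{AHV93,GH}, time is discrete. A {\em configuration} $q(v)$ consists
of $q\in Q$ and $v:\Omega\to\N$. Fix a value $N\in\N$ for $p$. A transition
from $q(v)$ chooses a delay $t\in\N$, adds it to all clocks, and fires a rule
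$(q,g,U,q')$ whose guard holds for $v+t$. Firing sets the clocks in $U$ to $0$
and the control state to $q'$. We say that $\A$ {\em accepts} $N$ if some
sequence of transitions leads from $q_{init}(\vec 0)$ to a control state in
$F$.

\medskip

\noindent
\underline{\Reach}\\
{\bf INPUT:} A $(2,1)$-PTA $\A$.\\
{\bf QUESTION:} Does $\A$ accept some $N\in\N$?

\medskip

We use four standard facts.
\begin{enumerate}
\item[(F1)] QBF, the set of true closed quantified Boolean formulas in prenex
conjunctive normal form, is $\PSPACE$-complete under logarithmic-space
reductions~\cite{SM73}, \cite[Chapter~19]{Pap94}.
\item[(F2)] If a function is computable in polynomial time and its output
length depends only on its input length, then a Boolean circuit computing it
on inputs of length $\ell$ can be built in time
$\poly(\ell)$~\cite[Chapter~6]{AB09}.
\item[(F3)] The $i$-th prime is bounded by a polynomial in $i$ (Chebyshev).
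\item[(F4)] Nondeterministic exponential space equals
$\EXPSPACE$~\cite{Sav70}.
\end{enumerate}

The rest of the paper proves the following theorem. Hardness refers to
polynomial-time many-one reductions.

\begin{theorem}[G\"oller and Hilaire~\cite{GH}]\label{thm main}
\Reach{} is $\EXPSPACE$-complete.
\end{theorem}

\section{Lower bounds}\label{sec lower}

Section~\ref{sec modulo} shows that a $(2,1)$-PTA can simulate a
polynomial-space machine equipped with a restricted counter.
Section~\ref{sec qbf} shows that such machines decide every language in
$\EXPSPACE$.

\subsection{Circuits and modulo computations}\label{sec modulo}

We first let a PTA evaluate a Boolean circuit once per time unit.

\begin{definition}
A {\em controller} is a circuit of binary NAND gates with inputs
$\inp_1,\ldots,\inp_\ell,z_x,z_y$ and distinct output gates
$\out_1,\ldots,\out_\ell,\res,\acc$, together with an initial {\em memory} in
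$\{0,1\}^\ell$. For $N\geq1$ it acts on variables $x,y\in[0,N-1]$, initially
$0$, by repeating the following {\em cycle}.
\begin{enumerate}
\item Both $x$ and $y$ are incremented modulo $N$.
\item The circuit is evaluated, where the $\inp_i$ are the memory bits and
$z_x$, $z_y$ are the truth values of $x=0$, $y=0$.
\item The $\out_i$ become the new memory bits, and $x$ is set to $0$ if
$\res=1$.
\end{enumerate}
The controller {\em accepts} $N$ if $\acc=1$ in some cycle. It does not
accept $0$.
\end{definition}

\begin{lemma}\label{lem controller}
From a controller one can compute in polynomial time a $(2,1)$-PTA that
accepts the same numbers.
\end{lemma}

\begin{proof}
The PTA has clocks $x,y,u$, and two clocks $g^0,g^1$ for every node $g$ of the
circuit, whether input or gate. It records that $g$ has value $a$ by resetting
$g^a$. Its first rule has guard $u=1$ and resets $u$, $x$, $y$ and the clocks
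$\out_i^{a_i}$, where $a_1\cdots a_\ell$ is the initial memory. It then enters
a loop made of the following stages, in which $a$ and $b$ range over $\{0,1\}$
and give parallel branches.
\begin{enumerate}
\item Test $u=1$ and reset $u$.
\item For $\omega=x$ and then $\omega=y$: either test $\omega=p$ and reset
$\omega$ and $z_\omega^1$, or test $\omega<p$ and reset $z_\omega^0$.
\item For $i=1,\ldots,\ell$: test $\out_i^a=1$ and reset $\inp_i^a$.
\item For each gate $g$ in topological order, with arguments $h$ and $k$: test
$h^a=0$, then test $k^b=0$ and reset $g^{1-ab}$.
\item Test $\res^a=0$, and reset $x$ if $a=1$.
\item Test $\acc^a=0$, then test $u=0$. Go to the only final state if $a=1$,
and to Stage~1 if $a=0$.
\end{enumerate}
For $N=0$ the PTA is stuck in Stage~2, so let $N\geq1$. The following
invariant holds on each arrival at Stage~1: $u=0$, the clocks $x,y$ agree with
the controller's variables, and $\out_i^a=0$ exactly when the $i$-th memory
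bit is $a$.

Indeed, the first rule establishes it. In a completed pass through the loop,
the two tests on $u$ force one time unit to elapse in Stage~1 and none
afterwards. After Stage~1 all clocks $g^a$ are positive, and $\out_i^a=1$
exactly when the $i$-th memory bit is $a$. By induction along Stages~2--4,
exactly one branch can be passed at each node $g$, and afterwards $g^a=0$
exactly when $g$ has value $a$ in this cycle. So the pass can be completed in
exactly one way, and it carries out one cycle of the controller.
\end{proof}

\begin{definition}
A {\em residue machine} is a deterministic Turing machine with a counter
$B\in\N$, initially $0$, and two additional instructions:
\begin{itemize}
\item $\mathsf{inc}$ adds $1$ to $B$;
\item $\mathsf{mod}$ replaces a number $q\geq1$, written in binary on a
designated work tape, by $B\bmod q$.
\end{itemize}
Only the work tapes count towards its space.
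\end{definition}

\begin{lemma}\label{lem residue}
Fix a residue machine $\M$ that works in polynomial space. From a word $w$ one
can compute in polynomial time a $(2,1)$-PTA that accepts some number if and
only if $\M$ accepts $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem controller} it suffices to build a controller. Its memory
holds the configuration of $\M$ on $w$ without the counter, a register $\rho$
of polynomial length, and a constant number of mode bits. Between simulated
instructions it maintains
$$B<N\qquad\text{and}\qquad y-x\equiv B\pmod N .$$
An ordinary instruction takes one cycle.

For $\mathsf{mod}$, wait for a cycle with $z_y=1$ and set $\rho:=0$ in it. In
each later cycle set $\rho:=(\rho+1)\bmod q$. Stop with the first cycle that
has $z_x=1$, which may be the cycle in which $\rho$ was set to $0$. Since
$x\equiv-B$ when $y=0$, and $B<N$, the register is incremented exactly $B$
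times. It thus holds $B\bmod q$.

For $\mathsf{inc}$, wait for a cycle with $z_x=1$, in which $y=B$, and then
consider the next cycle. If it has $z_y=1$, then $B+1=N$, and the controller
enters a mode in which it never accepts. Otherwise it outputs $\res=1$, which
makes $y-x=B+1$.

The controller outputs $\acc=1$ when $\M$ accepts. The outputs of a cycle are
computable from its inputs in polynomial time, so (F2) provides the circuit.
For every $N\geq1$ the simulation is faithful until $B$ would reach $N$, and
is then abandoned. Hence no $N$ is accepted unless $\M$ accepts $w$. If $\M$
does accept $w$, then every $N$ above the last counter value is accepted.
\end{proof}

\subsection{An EXPSPACE lower bound via quantified Boolean formulas}
\label{sec qbf}

\begin{theorem}\label{thm lower}
\Reach{} is $\EXPSPACE$-hard.
\end{theorem}

The theorem will follow from the next lemma by padding.

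\begin{lemma}\label{lem qbf}
Some residue machine decides QBF in logarithmic space.
\end{lemma}

\begin{proof}
Let the input be $\Qu_mX_m\cdots\Qu_1X_1\,\varphi$, with $\varphi$ in
conjunctive normal form. We use the usual depth-first evaluation, which keeps
an assignment $\beta_1,\ldots,\beta_m$ and a truth value $r$. Call an index
$k$ {\em open} if $\beta_k=0$ and $(\Qu_k,r)$ is $(\exists,0)$ or
$(\forall,1)$.

\begin{center}
\fbox{\begin{tabular}{ll}
(1)& set $\beta_1,\ldots,\beta_m$ to $0$\\
(2)& $r:=\varphi(\beta_1,\ldots,\beta_m)$\\
(3)& {\bf if} no index is open {\bf then return} $r$\\
(4)& for the least open $k$, set $\beta_k$ to $1$ and
     $\beta_1,\ldots,\beta_{k-1}$ to $0$\\
(5)& {\bf goto} (2)
\end{tabular}}
\end{center}

\noindent
{\bf Correctness of the program.}
Let $\Phi_k=\Qu_kX_k\cdots\Qu_1X_1\,\varphi$. We claim that if line~(2) is
entered with $\beta_1=\cdots=\beta_k=0$, then the program eventually reaches
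line~(3) with $\beta_{k+1},\ldots,\beta_m$ unchanged, with
$r=\Phi_k(\beta_{k+1},\ldots,\beta_m)$, and with no open index $\leq k$. This
is clear for $k=0$. For $k\geq1$, the claim for $k-1$ brings us to line~(3)
with $r=\Phi_{k-1}(0,\beta_{k+1},\ldots,\beta_m)$ and no open index below $k$.
If $k$ is not open, then $r$ is already the value of $\Phi_k$. If $k$ is open,
then the value of $\Phi_k$ is $\Phi_{k-1}(1,\beta_{k+1},\ldots,\beta_m)$.
Line~(4) sets $\beta_k=1$, so that $k$ is no longer open, and a second use of
the claim for $k-1$ completes the induction. The case $k=m$ shows that the
program returns the truth value of the input.

\medskip

\noindent
{\bf Encoding the assignment.}
Let $p_1<p_2<\cdots$ be the odd primes, and let $P_k=p_1\cdots p_k$ with
$P_0=1$. By (F3), each of $p_1,\ldots,p_m$ can be computed in logarithmic
space by trial division. The machine stores the assignment in its counter as
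$$B=\sum_{j=1}^m\beta_jP_{j-1}.$$
Put $L_k=\sum_{j<k}\beta_jP_{j-1}$. For every $k\in[1,m]$ we have
\begin{equation}\label{eq digits}
B\equiv\beta_kP_{k-1}+L_k\pmod{P_k}
\qquad\text{and}\qquad 0\leq L_k<P_{k-1}/2 .
\end{equation}
The inequality follows by induction, since $L_1=0$ and
$L_{k+1}\leq L_k+P_{k-1}<3P_{k-1}/2\leq P_k/2$.

\medskip

\noindent
{\bf Writing.}
Line~(4) must change $B$ to $B-L_k+P_{k-1}$. By~(\ref{eq digits}), this is the
least multiple of $P_{k-1}$ greater than $B$. So the machine executes
$\mathsf{inc}$ once, and then repeats it until $B\bmod p_i=0$ for all $i<k$.

\medskip

\noindent
{\bf Reading.}
Fix $k$. For $i\in[1,k]$ let $c_i\in[0,p_i-1]$ be the solution of
$c_i\cdot(P_k/p_i)\equiv B\pmod{p_i}$. Then
$\sum_{i\leq k}c_iP_k/p_i$ is congruent to $B$ modulo each of
$p_1,\ldots,p_k$, hence modulo $P_k$. Put $D=2kp_k$. Multiplying by
$D/P_k=2k/P_{k-1}$ and using~(\ref{eq digits}), we obtain
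$$\sum_{i=1}^k\frac{Dc_i}{p_i}\ =\ 2k\beta_k+\frac{2kL_k}{P_{k-1}}+hD
\qquad\text{for some integer }h.$$
The middle term on the right is non-negative and less than $k$. Rounding up
the $k$ summands on the left adds less than $k$. As $4k<D$, it follows that
$$\beta_k=1\quad\Longleftrightarrow\quad
\left(\sum_{i=1}^k\left\lceil\frac{Dc_i}{p_i}\right\rceil\right)\bmod D
\ \geq\ 2k .$$
The sum can be accumulated in logarithmic space. To find $c_i$, the machine
obtains $B\bmod p_i$ by $\mathsf{mod}$, computes $(P_k/p_i)\bmod p_i$ one
prime factor at a time, and tries all $p_i$ candidates.

Since each $\beta_k$ can be read on demand, logarithmic space also suffices to
evaluate $\varphi$ clause by clause and to search for the least open index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lower}]
Let $L$ be decidable in space $2^{s(n)}$ for a polynomial $s$. Then
$\{w\#^{2^{s(|w|)}}\mid w\in L\}$ is in $\PSPACE$, so by (F1) it reduces to
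QBF in logarithmic space. Let $\Psi_w$ be the image of $w\#^{2^{s(|w|)}}$
under this reduction. It has length at most $2^{\poly(|w|)}$, and each of its
symbols can be computed from $w$ and its position in space $\poly(|w|)$. Run
the machine of Lemma~\ref{lem qbf} on $\Psi_w$, storing the position of the
input head and recomputing input symbols when they are needed. This is a
residue machine that decides $L$ in polynomial space, and
Lemma~\ref{lem residue} gives the reduction.
\end{proof}

\section{From two-parametric timed automata with one parameter to two-way
automata}\label{sec twoway}

Section~\ref{sec cyclic} reduces the parametric clocks modulo $N$ and moves
all other information into the control state. Section~\ref{sec simulation}
turns the resulting system into a two-way automaton.

\subsection{Cyclic automata}\label{sec cyclic}

In the following definition a step takes one time unit, $Z$ is the set of
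clocks that reach $N$, and $U$ is the set of clocks that return to $0$.

\begin{definition}
A {\em cyclic automaton} $\Cyc$ consists of a finite set $S$ of states, subsets
$S_{init},S_{fin}\subseteq S$, and a relation $\Delta_{Z,U}\subseteq S\times S$
for all $Z\subseteq U\subseteq\{x,y\}$. For $N\geq1$ its configurations are
$s(v)$ with $s\in S$ and $v:\{x,y\}\to[0,N-1]$, also written $s(v(x),v(y))$.
Let $Z=\{\omega\mid v(\omega)+1=N\}$. Whenever $U\supseteq Z$ and
$(s,s')\in\Delta_{Z,U}$, there is a {\em step} from $s(v)$ to $s'(v')$, where
$v'(\omega)=0$ for $\omega\in U$ and $v'(\omega)=v(\omega)+1$ otherwise. The
automaton {\em accepts} $N$ if a possibly empty sequence of steps leads from
$s(0,0)$ to $s'(0,0)$ for some $s\in S_{init}$ and $s'\in S_{fin}$.
\end{definition}

\begin{lemma}\label{lem cyclic}
For every $(2,1)$-PTA $\A$ there is a cyclic automaton with at most
$2^{\poly(|\A|)}$ states that accepts the same numbers $N\geq1$.
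\end{lemma}

\begin{proof}
Add to each final state of $\A$ a loop with guard $x\geq0$ that resets $x$ and
$y$. Accepting runs may now be assumed to end with $x=y=0$. Let $c$ be one
more than the largest constant of $\A$. A {\em profile} consists of a control
state, a number in $[0,c]$ for each clock, and two signs
$\sigma_x,\sigma_y\in\{<,=,>\}$. Let $S$ be the set of all
$9|Q|(c+1)^{|\Omega|}$ profiles. For $N\geq1$, the profile of $q(v)$ records
$q$, the numbers $\min(v(\omega),c)$, and how $v(x)$ and $v(y)$ compare with
$N$.

Two operations on profiles can be defined without reference to $N$.
\begin{itemize}
\item {\em Firing a rule without delay.} The profile determines which rules
are enabled. Firing one updates the control state and gives each reset clock
the number $0$ and, if it is parametric, the sign $<$.
\item {\em The map $\tick_Z$}, for $Z\subseteq\{x,y\}$. It increments all
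numbers below $c$. It changes the sign $\sigma_\omega$ from $=$ to $>$, and
from $<$ to $=$ if $\omega\in Z$; other signs are kept. For
$Z=\{\omega\in\{x,y\}\mid N\text{ divides }v(\omega)+1\}$, it sends the
profile of $q(v)$ to that of $q(v+1)$.
\end{itemize}
Put $(s,s')$ in $\Delta_{Z,U}$ if firing some possibly empty sequence of rules
leads from $\tick_Z(s)$ to $s'$, and $U$ is the union of $Z$ and the set of
parametric clocks reset by these rules. Let $S_{init}$ consist of the profiles
obtained by firing zero or more rules from the profile of $q_{init}(\vec0)$,
which is the same for all $N\geq1$. Let $S_{fin}$ consist of the profiles with
control state in $F$.

Map a configuration $q(v)$ with profile $s$ to
$s(v(x)\bmod N,\,v(y)\bmod N)$. Call a delay of $1$, followed by any number of
rules fired without delay, a {\em unit move} of $\A$. By construction, the
steps from the image of $q(v)$ are exactly the images of the unit moves from
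$q(v)$. Every run of $\A$ consists of rules fired at time $0$ followed by unit
moves. Conversely, every such sequence is a run, possibly followed by a delay
that does not affect the control state. So both automata accept the same
$N\geq1$.
\end{proof}

\subsection{Two-way automata}\label{sec simulation}

A {\em two-way automaton} over an alphabet $\Sigma$ has a finite set $V$ of
states, an initial and a final state, and a set of transitions in
$V\times\Sigma\times\{-1,0,1\}\times V$. A transition reads the letter under
the head, moves the head by at most one cell within the word, and changes the
state. Positions are numbered from $0$. A word is accepted if some computation
leads from the initial state at position $0$ to the final state at
position~$0$.

Fix a cyclic automaton $\Cyc$ with state set $S$, and put
$$E=\Delta_{\emptyset,\emptyset},\qquad \lambda(0)=\bot,\qquad
\lambda(t)=E^{t-1}\quad\text{for }t\geq1,$$
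where $\bot$ is a new symbol. For $N\geq1$ define the word
$$W_N=\gamma_0\gamma_1\cdots\gamma_N,\qquad\text{where}\quad
\gamma_d=\bigl(\lambda(d),\lambda(N-d)\bigr).$$
Its letters come from a finite alphabet that does not depend on $N$, and the
symbol $\bot$ identifies the positions $0$ and $N$.

\begin{theorem}\label{thm twoway}
There is a two-way automaton $\T$ with $O(|S|)$ states such that, for all
$N\geq1$, $\T$ accepts $W_N$ if and only if $\Cyc$ accepts $N$.
\end{theorem}

\begin{proof}
A {\em phase} of $\Cyc$ is a sequence of $t\geq1$ steps in which the last step,
and no other, has $U\neq\emptyset$. An accepting run splits into phases, and
at the start of each phase some clock is $0$.

Consider a phase of length $t$ from $s(a,0)$. No clock reaches $N$ before the
last step, so $t\leq N-a$. The set $Z$ of the last step is given by
\begin{equation}\label{eq Z}
x\in Z\iff t=N-a,\qquad\qquad y\in Z\iff t=N.
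\end{equation}
Conversely, take $t\in[1,N-a]$, this set $Z$, and a non-empty $U\supseteq Z$.
A phase with these data and last state $s'$ exists exactly when
$(s,s')\in\lambda(t)\,\Delta_{Z,U}$. It ends in
$$s'(a+t,0)\ \text{ if }U=\{y\},\qquad
s'(0,t)\ \text{ if }U=\{x\},\qquad
s'(0,0)\ \text{ if }U=\{x,y\}.$$

Between phases, $\T$ keeps its head at position $(x-y)\bmod N$. It represents
$s(a,0)$ by a state $s^{\rightarrow}$ at position $a$, and $s(0,b)$ with
$b\geq1$ by a state $s^{\leftarrow}$ at position $N-b$. From $s^{\rightarrow}$
at position $a$, it guesses which of two cases applies to the next phase.

\medskip

\noindent
{\em Case 1: $U=\{y\}$.} By~(\ref{eq Z}), the condition $Z\subseteq U$ means
$a+t<N$, and then $Z=\emptyset$. The automaton moves right $t\geq1$ times,
guessing when to stop. It carries a state of $\Cyc$, starting with $s$, which
it updates along $E$ in all moves but the last, and along
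$\Delta_{\emptyset,\{y\}}$ in the last. It checks that it is not at position
$N$ and enters $(s')^{\rightarrow}$, where $s'$ is the state it carries. The
head is at $a+t$, so this represents $s'(a+t,0)$.

\medskip

\noindent
{\em Case 2: $x\in U$.} The automaton remembers $s$, moves right zero or more
times, and stops at a position $d<N$. This choice stands for the length
$t=N-d$. As $d$ ranges over $[a,N-1]$, the length ranges over exactly
$[1,N-a]$. By~(\ref{eq Z}), $x\in Z$ if and only if the head has not moved,
and $y\in Z$ if and only if $d=0$. So $\T$ knows $Z$, and it reads
$\lambda(t)$ in the second component of $\gamma_d$. It chooses
$U\supseteq Z\cup\{x\}$ and $s'$ with $(s,s')\in\lambda(t)\,\Delta_{Z,U}$.
If $U=\{x\}$, it enters $(s')^{\leftarrow}$; the head is at $N-t$, so this
represents $s'(0,t)$. If $U=\{x,y\}$, it walks to position $0$ and enters
$(s')^{\rightarrow}$.

\medskip

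From $s^{\leftarrow}$ the automaton behaves symmetrically: exchange $x$ and
$y$, the two directions and arrows, positions $d$ and $N-d$, and the two
components of each letter. The one exception is that after $U=\{x,y\}$ it
still walks to position $0$ and enters $(s')^{\rightarrow}$.

These procedures lead from the representation of a configuration to exactly
the representations of the configurations reachable from it in one phase.
Finally, $\T$ starts by entering $s^{\rightarrow}$ for some $s\in S_{init}$,
and it may enter its final state from $s^{\rightarrow}$ at position $0$ if
$s\in S_{fin}$. It stores at most one element of $S$ and a constant number of
bits.
\end{proof}

\section{Upper bounds}\label{sec upper}

As in~\cite{GH}, from which we borrow the name of the next theorem, the
algorithm rests on a bound for the least accepted parameter value.

\begin{theorem}[Small Parameter Theorem]\label{thm small}
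If a $(2,1)$-PTA $\A$ accepts some number, then it accepts a number that is at
most $2^{2^{\poly(|\A|)}}$, for a fixed polynomial.
\end{theorem}

Before proving it, we derive the corollary that, together with
Theorem~\ref{thm lower}, gives Theorem~\ref{thm main}.

\begin{corollary}
\Reach{} belongs to $\EXPSPACE$.
\end{corollary}

\begin{proof}
Guess $N$ within the bound of Theorem~\ref{thm small}, in binary. Let $C$ be
one more than the maximum of $N$ and the constants of $\A$. No guard
distinguishes between values $\geq C$, so delays and clock values can be
truncated at $C$. A truncated configuration has exponentially many bits. Guess
an accepting run one transition at a time, and apply (F4).
\end{proof}

\subsection{Proof of the Small Parameter Theorem}

Let $\Cyc$ be the cyclic automaton for $\A$ from Lemma~\ref{lem cyclic}, with
state set $S$. Let $\T$ be the two-way automaton for $\Cyc$ from
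Theorem~\ref{thm twoway}, with state set $V$. Put
$$K=2^{|V|^2+2|S|^2}\leq2^{2^{\poly(|\A|)}}.$$
Suppose that $\A$ accepts some $N>K+1$, so that $\T$ accepts
$W_N=\gamma_0\cdots\gamma_N$. It suffices to find $N'$ with $1\leq N'<N$ such
that $\T$ accepts $W_{N'}$.

For $d\in[1,N-1]$, let $\tau_d$ be the set of pairs $(\nu,\nu')\in V\times V$
such that $\T$, started in state $\nu$ at position $d$, can make its first
visit to position $d-1$ in state $\nu'$. This is Shepherdson's
table~\cite{She59} of the suffix $\gamma_d\cdots\gamma_N$, and it depends on
that suffix only. The triple $(\tau_d,\lambda(d),\lambda(N-d))$ takes at most
$K$ values. Hence there are $1\leq i<j\leq N-1$ with
$$\tau_i=\tau_j,\qquad\lambda(i)=\lambda(j),\qquad
\lambda(N-i)=\lambda(N-j).$$
Put $\delta=j-i$, $N'=N-\delta$ and
$W'=\gamma_0\cdots\gamma_{i-1}\,\gamma_j\cdots\gamma_N$.

\medskip

\noindent
{\em The automaton $\T$ accepts $W'$.} An accepting computation on $W_N$
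starts and ends at position $0$. It therefore consists of transitions taken at
positions below $i$, and of excursions that begin at position $i$ and end with
the first return to position $i-1$. Since $\tau_i=\tau_j$, each excursion can
be replaced by an excursion into $\gamma_j\cdots\gamma_N$ with the same first
and last state.

\medskip

\noindent
{\em The word $W'$ equals $W_{N'}$.} We have $\lambda(t+1)=\lambda(t)E$ for
$t\geq1$. So the two equalities for $\lambda$ propagate upwards, and
$$\lambda(t+\delta)=\lambda(t)\qquad
\text{whenever }t\geq i\text{ or }t\geq N-j.$$
If $d<i$, then letter $d$ of $W'$ is $(\lambda(d),\lambda(N'-d+\delta))$, and
$N'-d>N-j$. If $i\leq d\leq N'$, then letter $d$ of $W'$ is
$\gamma_{d+\delta}=(\lambda(d+\delta),\lambda(N'-d))$. In both cases it equals
$(\lambda(d),\lambda(N'-d))$, which is letter $d$ of $W_{N'}$.
\qed

\section{Conclusion}

Both bounds come from the difference of the two parametric clocks modulo the
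parameter. Used as a counter with modulo tests, it holds the assignment of an
exponentially long quantified Boolean formula. Viewed as the head position of
a two-way automaton, it admits a single cut that lowers any sufficiently large
parameter value.

The restriction to one parameter enters in Lemma~\ref{lem cyclic}, where both
clocks are reduced modulo the same number. With several parameters there is no
such common modulus, and our argument does not address decidability in that
case.

\end{document}
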